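\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
  \Large
  {\bf Classification of the Scaling Limits of Time-averaged\\
       Symmetric Quantum Walks on Hypercubes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\small

{\bf Abstract.}
A random walk on $\{0,1\}^d$ whose transition probabilities are a
function of the Hamming distance defines a continuous-time quantum walk
and a discrete-time (Szegedy) quantum walk. Ide, Konno and Mano found
the scaling limits of the time-averaged distributions for three such
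random walks, and asked for a necessary and sufficient condition for the
two models to have the same limit. We determine the limits for arbitrary
sequences of these walks, with no assumption on the eigenvalues, and
answer that question. For distinct eigenvalues, the Wasserstein distance
between the two rescaled laws is comparable, with absolute constants, to
$\EE[R(1-R)]$, where $R$ is the relative length of a step conditioned on
$0<R<1$. For repeated eigenvalues one further condition is needed. We
also identify all pairs of laws that occur as limits; singular
continuous laws are among them. As an application, we compute the limits
for every walk with a fixed step length.

\normalsize

\section{Introduction}

A reversible Markov chain has two standard quantisations. One uses its
generator as a Hamiltonian and runs in continuous time. The other, due
to Szegedy \cite{Sze04}, adds a coin space and runs in discrete time. On
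a finite graph the position distribution generally keeps oscillating in
both models, so one averages over time and then lets the graph grow. For
birth and death chains started at an endpoint, Ide \cite{Ide23} proved
that a scaling limit of the continuous-time model is shared by Szegedy's
walk if the spectral gap stays away from zero.

This paper concerns symmetric random walks on the hypercube $\{0,1\}^d$.
Such a walk draws a step length from an arbitrary distribution and flips
that many coordinates, chosen uniformly. Start either quantum walk at
the origin, average over time, and divide the Hamming distance from the
origin by $d$. We call the resulting laws $\nu^C_d$ (continuous time)
and $\nu^D_d$ (discrete time).

For the simple random walk, exact formulas are given in \cite{Kon08} for
continuous time and in \cite{MPAD08,HIKST18} for discrete time.
Griffiths and Mano \cite{GM26} developed the discrete-time theory for
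long steps. The work closest to ours is that of Ide, Konno and Mano
\cite{IKM26}. They proved that $\nu^C_d$ tends to the arcsine law if the
eigenvalues are distinct, and computed the limit of $\nu^D_d$ for the
simple, the binomially weighted and the independent random walk. The
models agree only in the first example, and they posed the problem of
finding a necessary and sufficient condition for agreement.

We solve this problem and classify the limits. Let
$\rho_0,\ldots,\rho_d$ be the eigenvalues of the random walk. Let $R_d$
be the step length divided by $d$, conditioned on $0<R_d<1$, and put
\[
  \varepsilon_d=\EE[R_d(1-R_d)],\qquad
  \gamma_d(\ell)=\PP(\rho_J=\rho_{J+\ell}),\qquad
  J\sim{\rm Binom}(d,1/2).
\]
First, the numbers $\gamma_d(\ell)$ are asymptotically the Chebyshev
coefficients of $\nu^C_d$ (Theorem~\ref{thm:C}), and one formula gives
the limit of $\nu^D_d$ for all symmetric random walks
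(Theorem~\ref{thm:D}). The three limits of \cite{IKM26} are special
cases. Second, the Wasserstein distance $W_1$ satisfies
\[
  W_1(\nu^C_d,\nu^D_d)\to0
  \iff
  \varepsilon_d\to0\ \text{ and }\
  \EE[R_d]\,\gamma_d(\ell)\to0\text{ for every odd }\ell .
\]
For distinct eigenvalues we have
$\varepsilon_d/32\le W_1\le2\varepsilon_d$ in every dimension $d\ge3$
(Theorem~\ref{thm:crit}). Third, we determine exactly which pairs of
laws arise as limits (Theorem~\ref{thm:class}). Finally, we find both
limits for all walks with a fixed step length (Theorem~\ref{thm:fixed}).

Our starting point in discrete time is Sorci's identity \cite{Sor22}
between the time averages of the two models. Fourier coefficients of
time averages on the hypercube were used by Moore and Russell
\cite{MR02} for the simple random walk. Coincidences between shifted
eigenvalues also govern time averages on lattices; see Kumar and Sabri
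\cite{KS26}. The main new ingredients are estimates that are uniform
over all symmetric random walks, and a construction that prescribes the
limiting step law and the eigenvalue coincidences independently.

Section~\ref{sec:prelim} fixes notation and proves bounds on the
eigenvalues. Section~\ref{sec:CTQW} deals with the continuous-time
model. Section~\ref{sec:limits} contains the limit theorems, the
criterion and the classification. Section~\ref{sec:disc} returns to the
role of the spectral gap.

\section{Preliminary}\label{sec:prelim}

Throughout, $d\ge3$. Constants in $O(\cdot)$ may depend on a fixed
integer $k$ or $\ell$, but never on the random walk.

\subsection{Hamming scheme and Krawtchouk polynomials}

Write $X=\{0,1\}^d$, $|x|$ for the number of ones in $x$, $\oplus$ for
addition modulo $2$, and $\chi_z(x)=(-1)^{z\cdot x}$. Let $A_i$ be the
$0$--$1$ matrix of the relation $|x\oplus y|=i$, with row sums
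$\kappa_i=\binom di$. Let $E_j$ be the orthogonal projection onto the
span of $\{\chi_z:|z|=j\}$. The Krawtchouk polynomial
\[
  K_i(u)=\sum_{l=0}^i(-1)^l\binom ul\binom{d-u}{i-l}
\]
has degree exactly $i$. We use the following standard facts
\cite[Chapters~5 and~21]{MS77}: $A_i\chi_z=K_i(|z|)\chi_z$,
$(E_j)_{x,y}=2^{-d}K_j(|x\oplus y|)$, and
\begin{equation}\label{gen}
  \sum_{i=0}^dK_i(h)s^i=(1+s)^{d-h}(1-s)^h,\qquad h\in\{0,\ldots,d\}.
\end{equation}
Let $Z$ be uniform on $X$ and $J=|Z|$. For integers $0\le i,j\le d$, the
polynomials $\Phi_i=K_i/\kappa_i$ satisfy
\begin{equation}\label{basic}
  \Phi_i(j)=\Phi_j(i),\qquad \Phi_{d-i}(j)=(-1)^j\Phi_i(j),\qquad
  \EE[\Phi_i(J)^2]=1/\kappa_i .
\end{equation}
We have $\Phi_1(h)=1-2h/d$ and $\Phi_2(h)=1-4h(d-h)/\{d(d-1)\}$.

The number $\Phi_k(|x|)$ is the mean of the product of $k$ of the signs
$(-1)^{x_1},\ldots,(-1)^{x_d}$, sampled without replacement. A sample
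with replacement contains a repetition with probability at most
$\binom k2/d$. Hence
\begin{equation}\label{power}
  |\Phi_k(h)-(1-2h/d)^k|\le k^2/d,\qquad h\in\{0,\ldots,d\}.
\end{equation}
Put $\beta_j=\PP(J=j)$ for $j\in\Z$, and
$\beta_*=\max_j\beta_j=O(d^{-1/2})$. By unimodality,
\begin{equation}\label{shift}
  \sum_{j\in\Z}|\beta_j-\beta_{j+\ell}|\le2|\ell|\beta_* .
\end{equation}

\subsection{Symmetric random walks on hypercubes}

A {\it symmetric random walk} has a transition matrix
$P=\sum_{i=0}^dw_iA_i/\kappa_i$, where $(w_i)$ is a probability vector.
Its eigenvalue on the range of $E_j$ is $\rho_j=\sum_iw_i\Phi_i(j)$. We
separate the steps of length $0$ and $d$ by setting
\[
  a=w_0,\qquad b=w_d,\qquad c=1-a-b.
\]
If $c=0$, the walk is confined to two antipodal vertices and the two
models have identical time averages (see the remark after
Lemma~\ref{lem:Sorci}). {\it From now on we assume $c>0$.} Then
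\begin{equation}\label{split}
  P=aI+bA_d+cQ,\qquad \rho_j=a+(-1)^jb+c\sigma_j,
\end{equation}
where $Q$ is the symmetric random walk with weights $v_i=w_i/c$,
$0<i<d$, and $\sigma_j$ are its eigenvalues. The variable $R_d$ equals
$i/d$ with probability $v_i$; we denote its law by $\mu_d$.

Define
\begin{equation}\label{theta}
  \theta^\pm_d=\frac{c}{2\{1-(a\pm b)^2\}},\qquad
  \theta_d=\frac{\theta^+_d+\theta^-_d}{2}.
\end{equation}
If $a,b\to0$, all three numbers tend to $1/2$. For fixed $s=a+b<1$ we
have $\theta^+_d=1/(2+2s)$, while $\theta^-_d$ ranges over
$[(1-s)/2,\theta^+_d]$. The closure of the set of possible pairs is
therefore
\[
  \Theta=\left\{(\theta^+,\theta^-):\ \frac14\le\theta^+\le\frac12,\quad
  1-\frac1{4\theta^+}\le\theta^-\le\theta^+\right\}.
\]

To avoid boundary cases, put $\rho_j=2j$ for integers $j\notin[0,d]$;
these values take part in no coincidence. For $\ell\in\Z$ let
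\[
  \gamma^\pm_d(\ell)=\PP\bigl(\rho_J=\rho_{J+\ell}\bigm|(-1)^J=\pm1\bigr),
  \qquad\text{so that}\qquad
  \gamma_d=\frac{\gamma^+_d+\gamma^-_d}2 .
\]

\begin{lemma}\label{lem:sigma}
  We have $|\sigma_j|\le1-2/d$ for $0<j<d$, and
  \[
    \EE[\sigma_J^2]\le\frac1d,\qquad
    \EE\left[\frac{|\sigma_J|}{1-\sigma_J^2};\ 0<J<d\right]
    \le\frac2{\sqrt d}.
  \]
\end{lemma}

\begin{proof}
  Let $0<i,j<d$, take $z$ with $|z|=j$ and $z_1\ne z_2$, and let $Y$ be
  uniform among the vectors of weight $i$. Then
  $\Phi_i(j)=\EE[\chi_z(Y)]$. The event $Y_1\ne Y_2$ has probability
  $2i(d-i)/\{d(d-1)\}\ge2/d$. It contributes nothing to the mean,
  because exchanging $Y_1$ and $Y_2$ changes the sign of $\chi_z(Y)$.
  Thus $|\Phi_i(j)|\le1-2/d$, and averaging over $i$ gives the first
  claim.

  By \eqref{basic}, $\EE[\Phi_i(J)^2]\le1/d$. Also
  $\EE[\Phi_i(J)^4]\le3/d^2$. Indeed, this moment equals $(3d-2)/d^3$
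  for $i\in\{1,d-1\}$, and is at most $1/\kappa_i\le1/\kappa_2$ for
  $2\le i\le d-2$. By convexity $\sigma_J$ obeys both moment bounds, so
  $\EE|\sigma_J|^3\le\sqrt3\,d^{-3/2}$ by the Cauchy--Schwarz
  inequality. The last claim now follows from
  $|\sigma_j|/(1-\sigma_j^2)\le|\sigma_j|+(d/2)|\sigma_j|^3$.
\end{proof}

The following examples appear in \cite{GM26}.

\begin{example}[Fixed step length]\label{exa:fixed}
  Let $w_i=\delta_{i,m}$ with $0<m<d$. Then $\rho_j=\Phi_m(j)$ and
  $\theta^\pm_d=1/2$. The case $m=1$ is the simple random walk.
\end{example}

\begin{example}[Mixed binomial weights]\label{exa:bin}
  For a law $\mu$ on $(0,1)$, let
  $w_i=\binom di\int r^i(1-r)^{d-i}\mu(dr)$. Then
  $\rho_j=\int(1-2r)^j\mu(dr)$, $\mu_d\to\mu$ weakly and
  $\theta^\pm_d\to1/2$. The choice $\mu=\delta_r$ gives the binomially
  weighted random walk if $r\ne1/2$, and the independent random walk if
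  $r=1/2$.
\end{example}

\subsection{Laws on the unit interval}

Convergence of laws always means weak convergence. On $[0,1]$ it is
metrised by $W_1(\nu,\nu')=\sup_F|\int F\,d(\nu-\nu')|$, where $F$ runs
over the $1$-Lipschitz functions. Parametrise $\xi\in[0,1]$ by
$1-2\xi=\cos\varphi$ with $\varphi\in[0,\pi]$, and put
\begin{equation}\label{moments}
  \hat\nu(\ell)=\int\cos(\ell\varphi)\,d\nu,\qquad
  M_k(\nu)=\int(1-2\xi)^kd\nu
  =\frac1{2^k}\sum_{n=0}^k\binom kn\hat\nu(k-2n).
\end{equation}
Weak convergence is equivalent to convergence of all $M_k$, and to
convergence of all Chebyshev coefficients $\hat\nu(\ell)$. The arcsine
law $\alpha$ corresponds to uniform $\varphi$, so $\hat\alpha(\ell)=0$
for $\ell\ne0$. A law is invariant under $\xi\mapsto1-\xi$ exactly when
its odd coefficients vanish; we then call it {\it reflection invariant}.

Finally, $\nu\star\mu$ denotes the law of $R+(1-2R)\xi$ for independent
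$\xi\sim\nu$ and $R\sim\mu$. It satisfies
$M_k(\nu\star\mu)=M_k(\nu)M_k(\mu)$.

\section{Symmetric continuous-time quantum walks}\label{sec:CTQW}

For each distinct eigenvalue $\lambda$ of $P$, the projection of the
initial vector $|0\rangle$ onto its eigenspace is the real function
\[
  f_\lambda=\frac1{2^d}\sum_{z:\,\rho_{|z|}=\lambda}\chi_z,\qquad
  \sum_{x\in X}f_\lambda(x)^2=\PP(\rho_J=\lambda).
\]
The continuous-time walk has the state
$e^{\sqrt{-1}t(I-P)}|0\rangle
=\sum_\lambda e^{\sqrt{-1}t(1-\lambda)}f_\lambda$. When its squared
modulus is averaged over $t\in[0,T]$ and $T\to\infty$, the cross terms
vanish. The time-averaged distribution is thus
\[
  \bar p^C_d=\sum_\lambda f_\lambda^2,
\]
and $\nu^C_d$ is its image under $x\mapsto|x|/d$.

Let $J_k$ be the weight of the vector obtained by flipping the first $k$
coordinates of $Z$, and set
\[
  \Gamma^\pm_d(k)=\frac1{2^k}\sum_{n=0}^k\binom kn\gamma^\pm_d(k-2n).
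\]

\begin{lemma}\label{lem:fourier}
  For $0\le k\le d$,
  \begin{equation}\label{fourier}
    \sum_{x\in X}f_\lambda(x)^2\,\Phi_k(|x|)
    =\PP(\rho_J=\rho_{J_k}=\lambda).
  \end{equation}
  For fixed $k$,
  \begin{equation}\label{decouple}
    \PP\bigl(\rho_J=\rho_{J_k},\ (-1)^J=\pm1\bigr)
    =\tfrac12\Gamma^\pm_d(k)+O(d^{-1/2}).
  \end{equation}
\end{lemma}

\begin{proof}
  Orthogonality of characters gives
  $\sum_xf_\lambda(x)^2\chi_s(x)
  =\PP(\rho_{|Z|}=\rho_{|Z\oplus s|}=\lambda)$. The right-hand side
  depends only on $|s|$, and averaging over $|s|=k$ gives
  \eqref{fourier}.

  Given $Z_1+\cdots+Z_k=n$, we have $J_k=J+k-2n$ and
  $J-n\sim{\rm Binom}(d-k,1/2)$. By \eqref{shift} in dimension $d-k$,
  these $k+1$ conditional laws of $J$ are within $O(d^{-1/2})$ of one
  another in total variation. Each is therefore within $O(d^{-1/2})$ of
  their mixture, which is the law of $J$. Summing over $n$ gives
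  \eqref{decouple}.
\end{proof}

\begin{theorem}\label{thm:C}
  For every symmetric random walk and every fixed $\ell$,
  \[
    \hat\nu^C_d(\ell)=\gamma_d(\ell)+O(d^{-1/2}).
  \]
  Hence $\nu^C_d$ converges if and only if $\gamma_d(\ell)$ converges
  for each $\ell$. It converges to the arcsine law if and only if
  $\gamma_d(\ell)\to0$ for each $\ell\ge1$.
\end{theorem}

\begin{proof}
  By \eqref{power} and Lemma~\ref{lem:fourier},
  \[
    M_k(\nu^C_d)=\frac1{2^k}\sum_{n=0}^k\binom kn\gamma_d(k-2n)
    +O(d^{-1/2}).
  \]
  By \eqref{shift}, $\gamma_d(-\ell)=\gamma_d(\ell)+O(d^{-1/2})$. The
  assertion follows by comparison with \eqref{moments} and induction on
  $|\ell|$.
\end{proof}

\section{Scaling limits of time-averaged distributions}\label{sec:limits}

\subsection{Continuous-time quantum walks}

Let $\Pi$ be a partition of $n$ consecutive integers into blocks, which
need not be intervals. Let $\nu_\Pi$ be the law under which $\varphi$
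has the density
\[
  \frac1{\pi n}\sum_{B\in\Pi}
  \Bigl|\sum_{j\in B}e^{\sqrt{-1}j\varphi}\Bigr|^2,\qquad
  \varphi\in[0,\pi].
\]
Then $n\hat\nu_\Pi(\ell)$ is the number of $j$ for which $j$ and
$j+\ell$ lie in the same block. {\it Let $\G$ be the weak closure of the
set of all $\nu_\Pi$.} Placing two partitions side by side gives the law
$(n\nu_\Pi+n'\nu_{\Pi'})/(n+n')$, so $\G$ is convex.

By a {\it colouring} we mean any map defined on $\Z$.

\begin{lemma}\label{lem:colour}
  {\rm(i)} Let $\zeta_d$ be colourings such that
  $\PP(\zeta_d(J)=\zeta_d(J+\ell))$ converges for every $\ell$ along
  some sequence of dimensions. Then the limits are the coefficients
  $\hat\nu(\ell)$ of a law $\nu\in\G$.

  {\rm(ii)} For each $\nu\in\G$ there are colourings $\zeta_d$ such
  that, for both signs and all $\ell$,
  \[
    \PP\bigl(\zeta_d(J)=\zeta_d(J+\ell)\bigm|(-1)^J=\pm1\bigr)
    \to\hat\nu(\ell).
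  \]
\end{lemma}

\begin{proof}
  (i) For $0<u<\beta_*$, the set $\{j:\beta_j>u\}$ consists of $n_u$
  consecutive integers, and $\int_0^{\beta_*}n_u\,du=1$. Let $\Pi_u$ be
  its partition by colour. The law
  $\int_0^{\beta_*}n_u\nu_{\Pi_u}du$ is a finite convex combination of
  elements of $\G$, and its $\ell$th coefficient is
  \[
    \sum_{j:\ \zeta_d(j)=\zeta_d(j+\ell)}\min\{\beta_j,\beta_{j+\ell}\}
    =\PP(\zeta_d(J)=\zeta_d(J+\ell))+O(d^{-1/2})
  \]
  by \eqref{shift}. Since $\G$ is closed, (i) follows.

  (ii) Partitions of odd length suffice to approximate $\nu$, since one
  can join a large even number of copies of any partition and add a
  singleton. By repeating terms of an approximating sequence, choose
  $\Pi_d$ of odd length $n_d=o(\sqrt d)$ with $\nu_{\Pi_d}\to\nu$. Tile
  $\Z$ with translates of $\Pi_d$ and give each block its own colour.
  The indicator of $\zeta_d(j)=\zeta_d(j+\ell)$ then has period $n_d$
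  and mean $\hat\nu_{\Pi_d}(\ell)$. By \eqref{shift}, $J$ modulo $2n_d$
  is within $O(n_d\beta_*)=o(1)$ of uniform in total variation. As $n_d$
  is odd, the parity and the residue modulo $n_d$ are independent under
  the uniform law.
\end{proof}

By Theorem~\ref{thm:C} and part (i) with $\zeta_d(j)=\rho_j$, every
subsequential limit of $\nu^C_d$ lies in $\G$. Theorem~\ref{thm:class}
will show that every element of $\G$ occurs.

\subsection{Discrete-time quantum walks}

We use the model of \cite{GM26,IKM26}. The state space is
$\mathbb{C}^X\otimes\mathbb{C}^X$, with the coin as the first factor.
Put $|\omega\rangle=\sum_y\sqrt{P_{0,y}}\,|y\rangle$ and
\[
  U_D=S\bigl\{(2|\omega\rangle\langle\omega|-I)\otimes I\bigr\},\qquad
  S|y,x\rangle=|y,x\oplus y\rangle .
\]
The time-averaged distribution is
\[
  \bar p^D_d(x)=\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\sum_{y\in X}
  \bigl|\langle y,x|U_D^t|\omega,0\rangle\bigr|^2,
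\]
and $\nu^D_d$ is its image under $x\mapsto|x|/d$.

By \eqref{split} and Lemma~\ref{lem:sigma}, the set
$\Lambda=\{\rho_1,\ldots,\rho_{d-1}\}$ lies in $(-1,1)$. Define
\[
  \tau(\lambda)=\frac{c}{2(1-\lambda^2)}
  =\frac c4\left(\frac1{1-\lambda}+\frac1{1+\lambda}\right)
  \quad\text{for }\lambda\in\Lambda,
\]
and $\tau(\lambda)=0$ otherwise. Put
$g=\sum_\lambda\tau(\lambda)f_\lambda^2$.

The first equality in the next lemma is due to Sorci \cite{Sor22}, who
stated it for irreducible aperiodic reversible chains. We give a proof
because our chains may be periodic or reducible.

\begin{lemma}\label{lem:Sorci}
  We have
  \[
    \bar p^D_d-\bar p^C_d
    =\sum_{|\lambda|<1}\frac{(P-I)(f_\lambda^2)}{2(1-\lambda^2)}
    =\frac1c(P-I)g .
  \]
\end{lemma}

\begin{proof}
  The isometry $Vf=\omega\otimes f$ satisfies $U_D=S(2VV^*-I)$ and
  $V^*SV=P$. Let $u=Vf_\lambda$ and $\lambda=\cos\vartheta$ with
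  $\vartheta\in[0,\pi]$. Then $U_Du=Su$ and
  $\|Su-\lambda u\|^2=(1-\lambda^2)\|u\|^2$. If $\lambda=\pm1$, it
  follows that $U_D^tu=\lambda^tu$. Otherwise let
  $u'=(Su-\lambda u)/\sin\vartheta$. Since $V^*u'=0$, we have
  $U_Du'=-Su'=-u\sin\vartheta+u'\cos\vartheta$, and so
  \[
    U_D^tu=u\cos(t\vartheta)+u'\sin(t\vartheta).
  \]
  Distinct eigenvalues have distinct frequencies in $[0,\pi]$, so all
  cross terms average to zero. An eigenvalue $\pm1$ contributes
  $f_\lambda(x)^2$ to $\bar p^D_d(x)$. Any other eigenvalue contributes
  \[
    \frac{f_\lambda(x)^2}2
    +\sum_yP_{0,y}
    \frac{\{f_\lambda(x\oplus y)-\lambda f_\lambda(x)\}^2}{2(1-\lambda^2)}
    =f_\lambda(x)^2+\frac{(P-I)(f_\lambda^2)(x)}{2(1-\lambda^2)},
  \]
  where we used $Pf_\lambda=\lambda f_\lambda$. This proves the first
  equality. If $|\lambda|<1$ and $\lambda\notin\Lambda$, then $\lambda$
  occurs only at the index $d$. In that case $f_\lambda^2$ is constant
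  and is annihilated by $P-I$, which proves the second.
\end{proof}

The first equality also holds when $c=0$. Then either $P=I$, or
$P-I=b(A_d-I)$ and $A_d$ fixes every $f_\lambda^2$. Hence
$\bar p^D_d=\bar p^C_d$ in the case we excluded.

The next lemma shows that $\tau(\rho_J)$ essentially depends only on the
parity of $J$, however small $c$ may be.

\begin{lemma}\label{lem:tau}
  Write $\theta^{(j)}_d=\theta^\pm_d$ when $(-1)^j=\pm1$. Then
  \[
    \EE[\tau(\rho_J)]\le1,\qquad
    \EE\bigl|\tau(\rho_J)-\theta^{(J)}_d\bigr|=O(d^{-1/2}),\qquad
    \EE[\tau(\rho_J)|\sigma_J|]=O(d^{-1/2}).
  \]
  Moreover, $(\theta^+_d-\theta^-_d)\gamma_d(\ell)=O(d^{-1/2})$ for each
  odd $\ell$.
\end{lemma}

\begin{proof}
  Let $0<j<d$ and $s=a+(-1)^jb$. Since $1\pm s\ge c$ and
  $\rho_j=s+c\sigma_j$, we have $1\pm\rho_j\ge c(1\pm\sigma_j)$ and
  \[
    \left|\frac c{1\pm\rho_j}-\frac c{1\pm s}\right|
    =\frac{c^2|\sigma_j|}{(1\pm\rho_j)(1\pm s)}
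    \le\frac{|\sigma_j|}{1\pm\sigma_j}.
  \]
  Summing over the two signs gives
  \[
    \tau(\rho_j)\le\frac1{2(1-\sigma_j^2)},\qquad
    \bigl|\tau(\rho_j)-\theta^{(j)}_d\bigr|
    \le\frac{|\sigma_j|}{2(1-\sigma_j^2)}.
  \]
  In particular $\tau\le d/4$ everywhere, so the indices $0$ and $d$
  contribute $O(d2^{-d})$ to each expectation. The second and third
  estimates now follow from Lemma~\ref{lem:sigma}. For the first, use
  $\tau(\rho_0)=0$ and $\tau(\rho_j)\le1/2+d\sigma_j^2/4$ for $0<j<d$.
  This gives $\EE[\tau(\rho_J)]\le3/4+d2^{-d}/4\le1$.

  By \eqref{split}, for $j,j'\in\{0,\ldots,d\}$,
  \begin{equation}\label{odd}
    \rho_j=\rho_{j'}\text{ and }j-j'\text{ odd}\quad\Longrightarrow\quad
    2b/c\le|\sigma_j|+|\sigma_{j'}|.
  \end{equation}
  With \eqref{shift}, this yields
  $(2b/c)\gamma_d(\ell)\le2\EE|\sigma_J|+2|\ell|\beta_*=O(d^{-1/2})$ for
  odd $\ell$. The last claim follows because
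  $0\le\theta^+_d-\theta^-_d=8\theta^+_d\theta^-_d\,ab/c\le2b/c$.
\end{proof}

\subsubsection{The limit for a general symmetric random walk}

Every sequence of symmetric random walks has a subsequence along which
\begin{equation}\label{data}
  \mu_d\to\mu,\qquad\theta^\pm_d\to\theta^\pm,\qquad
  \gamma^\pm_d(\ell)\to\gamma^\pm(\ell)\quad(\ell\in\Z).
\end{equation}
The next theorem therefore describes all subsequential limits.

\begin{theorem}\label{thm:D}
  Suppose that \eqref{data} holds along a sequence of dimensions. Then
  $\nu^C_d$ and $\nu^D_d$ converge along this sequence to
  \begin{equation}\label{limit}
    \nu^C=\frac{\nu^++\nu^-}2,\qquad
    \nu^D=\frac12\sum_\pm
    \bigl\{(1-\theta^\pm)\,\nu^\pm+\theta^\pm\,\nu^\pm\star\mu\bigr\},
  \end{equation}
  where the laws $\nu^\pm\in\G$ are determined as follows. If
  $\theta^+=\theta^-$, both have the coefficients
  $(\gamma^++\gamma^-)/2$. If $\theta^+\ne\theta^-$, then
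  $\hat\nu^\pm=\gamma^\pm$, and both are reflection invariant.
\end{theorem}

\begin{proof}
  We first show that such laws exist. If $\theta^+=\theta^-$, apply
  Lemma~\ref{lem:colour}(i) to $\zeta_d(j)=\rho_j$. If
  $\theta^+\ne\theta^-$, then $\gamma^\pm(\ell)=0$ for odd $\ell$ by
  Lemma~\ref{lem:tau}. Let $j^+$ be the even and $j^-$ the odd element
  of $\{j,j+1\}$, and consider the colourings
  $\zeta^\pm_d(j)=((-1)^j,\rho_{j^\pm})$. They have no coincidences at
  odd distances. At an even distance $\ell$, the coincidence probability
  is $\gamma^\pm_d(\ell)+O(d^{-1/2})$ by \eqref{shift}. So
  Lemma~\ref{lem:colour}(i) again provides $\nu^\pm$. In both cases
  $\nu^C_d\to\nu^C$ by Theorem~\ref{thm:C}.

  The function $x\mapsto\Phi_k(|x|)$ is an eigenfunction of the
  symmetric matrix $P$ with eigenvalue $\rho_k$. Pairing it with
  Lemma~\ref{lem:Sorci} and using \eqref{fourier}, we obtain
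  \begin{equation}\label{exact}
    \sum_{x\in X}\{\bar p^C_d(x)-\bar p^D_d(x)\}\Phi_k(|x|)
    =\frac{1-\rho_k}c\,\EE[\tau(\rho_J);\ \rho_J=\rho_{J_k}].
  \end{equation}
  The factor $(1-\rho_k)/c$ equals $1-\sigma_k$ for even $k$, and
  $1-\sigma_k+2b/c$ for odd $k$. The pair $(J,J_k)$ is exchangeable, so
  for odd $k$, \eqref{odd} and Lemma~\ref{lem:tau} give
  \[
    \frac{2b}c\,\EE[\tau(\rho_J);\ \rho_J=\rho_{J_k}]
    \le2\,\EE[\tau(\rho_J)|\sigma_J|]=O(d^{-1/2}).
  \]
  By \eqref{basic} and \eqref{power}, $\sigma_k=M_k(\mu_d)+O(d^{-1})$.
  Now replace $\tau(\rho_J)$ by $\theta^{(J)}_d$ using
  Lemma~\ref{lem:tau}, and apply \eqref{decouple}. With \eqref{power} on
  the left-hand side, \eqref{exact} becomes
  \[
    M_k(\nu^C_d)-M_k(\nu^D_d)
    =\frac{1-M_k(\mu_d)}2\sum_\pm\theta^\pm_d\,\Gamma^\pm_d(k)
    +O(d^{-1/2}).
  \]
  In both cases of the theorem, the sum tends to
  $\sum_\pm\theta^\pm M_k(\nu^\pm)$ by \eqref{moments}. Since $M_k$ is
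  multiplicative under $\star$, we conclude that
  $M_k(\nu^D_d)\to M_k(\nu^D)$ for every $k$.
\end{proof}

\begin{corollary}\label{cor:simple}
  Suppose that $\mu_d\to\mu$.

  {\rm(i)} If $\theta_d\to\theta$ and $\gamma_d(\ell)\to0$ for all
  $\ell\ge1$, as is the case for distinct eigenvalues, then
  $\nu^D_d\to(1-\theta)\alpha+\theta\,\alpha\star\mu$. Here
  $1/8\le\theta\le1/2$.

  {\rm(ii)} If $w_0+w_d\to0$ and $\nu^C_d\to\nu$, then
  $\nu^D_d\to(\nu+\nu\star\mu)/2$.
\end{corollary}

\begin{proof}
  Pass to any subsequence satisfying \eqref{data}. In (i) we have
  $\nu^\pm=\alpha$, and the bounds on $\theta$ follow from the
  definition of $\Theta$. In (ii) we have $\theta^\pm=1/2$ and
  $\nu^\pm=\nu$.
\end{proof}

The three limits in \cite{IKM26} are the cases
$(\nu,\mu)=(\alpha,\delta_0)$, $(\alpha,\delta_r)$ and
$(\delta_0,\delta_{1/2})$ of (ii). For a different kind of limit, let
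$1-2R$ have the density $2s$ on $(0,1)$, where $R\sim\mu$ in
Example~\ref{exa:bin}. The eigenvalues $2/(j+2)$ are distinct. For
uniform $\varphi$, the product $(1-2R)\cos\varphi$ is distributed as a
coordinate of a uniform point in the unit disc. Hence $\nu^D$ is the
equal mixture of the arcsine law and the semicircle law on $[0,1]$.

\subsubsection{The criterion for coincidence}

We express agreement of the models as $W_1(\nu^C_d,\nu^D_d)\to0$. If
either sequence converges, this says that the other has the same limit.

\begin{theorem}\label{thm:crit}
  {\rm(i)} For every $d\ge3$ and every symmetric random walk,
  \[
    W_1(\nu^C_d,\nu^D_d)\ge\varepsilon_d/32 .
  \]

  {\rm(ii)} If $\rho_j\ne\rho_{j'}$ whenever $j-j'$ is odd, or if
  $w_i=0$ for all $i>d/2$, then
  \[
    W_1(\nu^C_d,\nu^D_d)\le2\varepsilon_d .
  \]

  {\rm(iii)} For an arbitrary sequence of symmetric random walks,
  $W_1(\nu^C_d,\nu^D_d)\to0$ if and only if
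  \begin{equation}\label{crit}
    \varepsilon_d\to0\qquad\text{and}\qquad
    \EE[R_d]\,\gamma_d(\ell)\to0\quad\text{for every odd }\ell .
  \end{equation}
\end{theorem}

\begin{proof}
  (i) The formula for $\Phi_2$ gives
  \begin{equation}\label{rho2}
    \frac{1-\rho_2}c=1-\sigma_2=\frac{4d}{d-1}\,\varepsilon_d .
  \end{equation}
  Thus the identity \eqref{exact} with $k=2$ reads
  \[
    \int\xi(1-\xi)\,d(\nu^D_d-\nu^C_d)
    =\varepsilon_d\,\EE[\tau(\rho_J);\ \rho_J=\rho_{J_2}].
  \]
  The event that $Z_1\ne Z_2$ and $J$ is even has probability $1/4$. On
  it we have $J_2=J$, $0<J<d$ and $1-\rho_J=c(1-\sigma_J)\le2c$, so that
  $\tau(\rho_J)\ge1/8$. Since $\xi(1-\xi)$ is $1$-Lipschitz, (i)
  follows.

  (ii) Under the first hypothesis, each $f_\lambda$ involves characters
  of one parity only. Hence $A_dg=g$ and $A_ig=A_{d-i}g$. Under either
  hypothesis, Lemma~\ref{lem:Sorci} therefore gives
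  \[
    \bar p^D_d-\bar p^C_d
    =\sum_{i=1}^{d-1}v_i
    \bigl(\kappa_i^{-1}A_{\min\{i,d-i\}}-I\bigr)g .
  \]
  A step of length $n$ changes $|x|/d$ by at most $n/d$. The function
  $g$ is nonnegative, with total mass $\EE[\tau(\rho_J)]\le1$. Testing
  against a $1$-Lipschitz function of $|x|/d$ yields
  $W_1\le\EE[\min\{R_d,1-R_d\}]\le2\varepsilon_d$.

  (iii) By (i) we may assume $\varepsilon_d\to0$, and it suffices to
  prove the equivalence along subsequences satisfying \eqref{data}. Then
  $\mu=(1-p)\delta_0+p\delta_1$ with $p=\lim\EE[R_d]$. Write $\check\nu$
  for the reflection of $\nu$. By \eqref{limit},
  \[
    \nu^D-\nu^C=\frac p2\sum_\pm\theta^\pm(\check\nu^\pm-\nu^\pm)
    =p\,\theta^+(\check\nu^C-\nu^C).
  \]
  The second equality is clear if $\theta^+=\theta^-$, and otherwise
  both of its sides vanish. As $\theta^+\ge1/4$, the limits agree
  exactly when $p\,\hat\nu^C(\ell)=0$ for all odd $\ell$. By
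  Theorem~\ref{thm:C} this is the second condition in \eqref{crit}.
\end{proof}

For the simple random walk $\varepsilon_d=(d-1)/d^2$, so the distance
between the models is of exact order $1/d$.

\subsubsection{The set of all limits}

We now show that Theorem~\ref{thm:D} lists every constraint on the
limits. The key point is that the eigenvalues with indices in
\[
  I_d=\{j\in\Z:|d-2j|\le d^{2/3}\}
\]
can be given any pattern of coincidences, whatever the limiting step
law. Note that $\PP(J\in I_d,\ J+\ell\in I_d)\to1$ for each fixed
$\ell$.

\begin{lemma}\label{lem:build}
  Let $\mu$ be a law on $[0,1]$, and let numbers $u_{d,j}\in[0,1]$,
  $j\in I_d$, be given. For large $d$ there are symmetric random walks
  $\tilde P_d$ with strictly positive entries and the following
  properties. The eigenvalue of index $j\in I_d$ is $u_{d,j}/(d2^d)$.
  The law of the relative step length tends to $\mu$. The weights of the
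  step lengths $0$ and $d$ tend to $0$.
\end{lemma}

\begin{proof}
  Let $L=d^{2/3}$ and $F(u)=\prod_{s=0}^{\lfloor L\rfloor}(u^2-s^2)$.
  Since $A_1E_j=(d-2j)E_j$, we have $F(A_1)E_j=0$ for $j\in I_d$.
  Applying $A_1A_i=(d-i+1)A_{i-1}+(i+1)A_{i+1}$ twice gives
  \begin{align*}
    (A_1^2-s^2I)A_i={}&(d-i+1)(d-i+2)A_{i-2}+(i+1)(i+2)A_{i+2}\\
    &+\{d+2i(d-i)-s^2\}A_i .
  \end{align*}
  If $L\le i\le d-L$ and $0\le s\le L$, then $2i(d-i)\ge Ld\ge s^2$, so
  all three coefficients are positive.

  Let $m$ be an integer in $[4L,d-4L]$. Starting from $A_m$, the
  successive factors of $F(A_1)$ move the index by at most
  $2L+2\le3L$ in total. Thus the index stays in $[L,d-L]$, and
  \[
    \frac{F(A_1)A_m}{F(d)\kappa_m}
  \]
  is a nonnegative combination of the $A_i$ with $|i-m|\le3L$. Its row
  sums equal $1$. Average these matrices over a random integer
  $m\in[4L,d-4L]$ such that the law of $m/d$ tends to $\mu$, and call
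  the result $P'_d$. Set
  \[
    \tilde P_d=\Bigl(1-\frac1d\Bigr)P'_d
    +\frac1d\Bigl(E_0+\frac1{2^d}\sum_{j\in I_d}u_{d,j}E_j\Bigr).
  \]
  The entries of $E_j$ are at most $2^{-d}\kappa_j$ in absolute value,
  and $0\notin I_d$. So the matrix in the last bracket has entries in
  $(0,2^{1-d})$ and row sums $1$. All the stated properties follow.
\end{proof}

\begin{theorem}\label{thm:class}
  A pair $(\nu^C,\nu^D)$ is a subsequential limit of
  $(\nu^C_d,\nu^D_d)$ for some sequence of symmetric random walks if and
  only if it has the form \eqref{limit}, where $\mu$ is a law on
  $[0,1]$, $(\theta^+,\theta^-)\in\Theta$, $\nu^\pm\in\G$, and one of
  the following holds:
  \begin{itemize}
    \item[\rm(a)] $\theta^+=\theta^-$ and $\nu^+=\nu^-$;
    \item[\rm(b)] $\nu^+$ and $\nu^-$ are reflection invariant.
  \end{itemize}
  Every such pair is the limit along the full sequence $d\to\infty$ for
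  suitable irreducible aperiodic walks. In particular, the set of
  continuous-time limits is exactly $\G$.
\end{theorem}

\begin{proof}
  Necessity is contained in Theorem~\ref{thm:D}. For sufficiency, choose
  $a_d,b_d\ge0$ with $c_d=1-a_d-b_d>0$ such that the numbers
  \eqref{theta} formed from them tend to $\theta^\pm$. In case (a) take
  $b_d=0$. Let $\zeta^\pm_d$ be colourings for $\nu^\pm$ as in
  Lemma~\ref{lem:colour}(ii).

  In case (a), choose $u_{d,j}\in[0,1]$ so that two of them are equal
  exactly when their indices have the same colour under $\zeta^+_d$. In
  case (b), do this with $\zeta^+_d$ and values in $(1/2,1]$ for even
  $j$, and with $\zeta^-_d$ and values in $[0,1/2)$ for odd $j$. Take
  $\tilde P_d$ from Lemma~\ref{lem:build} and put
  \[
    P=a_dI+b_dA_d+c_d\tilde P_d .
  \]
  This matrix has positive entries, and $\mu_d\to\mu$. Its parameters
  $a,b,c$ differ from $a_d,b_d,c_d$ by $o(c_d)$. The four numbers
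  $1\pm a_d\pm b_d$ are at least $c_d$, so each factor in \eqref{theta}
  changes by a relative amount $o(1)$. Hence
  $\theta^\pm_d\to\theta^\pm$.

  For $j\in I_d$ we have $\rho_j=a_d+(-1)^jb_d+c_du_{d,j}/(d2^d)$. In
  both cases, for $j,j'\in I_d$, it follows that $\rho_j=\rho_{j'}$ if
  and only if $u_{d,j}=u_{d,j'}$. Therefore
  $\gamma^\pm_d(\ell)\to\hat\nu^\pm(\ell)$ for all $\ell$; for odd
  $\ell$ in case (b), both the limit and the coefficient are zero.
  Theorem~\ref{thm:D} now gives the required limits. Here we use that,
  when $\theta^+=\theta^-$, formula \eqref{limit} depends on $\nu^\pm$
  only through $\nu^++\nu^-$.
\end{proof}

\begin{example}[The second condition in \eqref{crit} is needed]
  Partitions with a single block show that $\delta_0\in\G$. Taking
  $\nu^\pm=\delta_0$, $\theta^\pm=1/2$ and $\mu=\delta_1$ in the
  construction gives walks with $\varepsilon_d\to0$, but with
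  $\nu^C=\delta_0$ and $\nu^D=(\delta_0+\delta_1)/2$.
\end{example}

\begin{example}[A singular continuous limit]
  Let $B$ be the set of integers in $[0,4^N)$ whose base-$4$ digits are
  all $0$ or $1$. The translates $B+2j$, $j\in B$, partition
  $\{0,\ldots,4^N-1\}$. For this partition $\varphi$ has the density
  \[
    \frac1\pi\prod_{k=0}^{N-1}\{1+\cos(4^k\varphi)\}.
  \]
  As $N\to\infty$, these laws converge to a classical Riesz product,
  which is singular and has no atoms \cite[Chapter~V, \S7]{Zyg59}.
  Taking $\mu=\delta_0$ makes the corresponding law of $\xi$ the common
  limit of both models.
\end{example}

\subsubsection{The quantum walks with a fixed step length}

In Example~\ref{exa:fixed}, coincidences of eigenvalues are equalities
between values of a Krawtchouk polynomial. Listing them is a Diophantine
problem related to that of integral zeros \cite{KL96}. By
Theorem~\ref{thm:C} only their frequency matters, and this can be found
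in every case.

\begin{theorem}\label{thm:fixed}
  Let $w_i=\delta_{i,m}$, where $0<m<d$ and $m/d\to r$ along a sequence
  of dimensions.
  \begin{itemize}
    \item[\rm(i)] If $2m\notin\{d,d+1\}$, then $\nu^C_d\to\nu^C=\alpha$.
    \item[\rm(ii)] If $2m=d$, then
      $\nu^C_d\to\nu^C=\alpha/2+(\delta_0+\delta_1)/4$.
    \item[\rm(iii)] If $2m=d+1$, then $\nu^C_d$ tends to the law $\nu^C$
      with density $(2/\pi)\sqrt{(1-\xi)/\xi}$.
  \end{itemize}
  In each case $\nu^D_d\to(\nu^C+\nu^C\star\delta_r)/2$, and the two
  limits agree if and only if $r\in\{0,1\}$.
\end{theorem}

\begin{proof}
  (i) Fix $\ell\ge1$ and consider the polynomials
  \[
    F(u)=\Phi_m(u+\ell)-\Phi_m(u),\qquad
    G(u)=(-1)^\ell\Phi_{d-m}(u+\ell)-\Phi_{d-m}(u).
  \]
  Both are nonzero. The degree of $F$ is $m-1$. The degree of $G$ is
  $d-m-1$ for even $\ell$ and $d-m$ for odd $\ell$. By hypothesis the
  degrees differ, so $F/G$ is not constant. By \eqref{basic},
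  $G(j)=(-1)^jF(j)$ for integers $0\le j\le d-\ell$. Hence, for an
  integer $h\ge1$, the polynomial
  \[
    \Delta_h(u)=F(u+h)G(u)-(-1)^hF(u)G(u+h)
  \]
  vanishes at $0,1,\ldots,d-\ell-h$. Its degree is at most $d-1$. It is
  not identically zero, since otherwise the nonconstant rational
  function $F/G$ would have period $2h$.

  Let $N=\{j:0\le j\le d-\ell,\ \rho_j=\rho_{j+\ell}\}$. Both $F$ and
  $G$ vanish on $N$. So if $j$ and $j+h$ belong to $N$, then $j$ is a
  multiple zero of $\Delta_h$. Counting zeros, there are at most
  $(d-1)-(d-\ell-h+1)\le\ell+h$ such $j$.

  Take $n=\lceil d^{1/6}\rceil$ and delete these points for
  $h=1,\ldots,n$. This removes at most $n(\ell+n)$ points and leaves a
  set $N'$ whose translates $N'+h$, $0\le h<n$, are disjoint. By
  \eqref{shift}, $\PP(J\in N')\le1/n+2n\beta_*$. Consequently
  \[
    \gamma_d(\ell)\le\frac1n+n(\ell+n+2)\beta_*=O(d^{-1/6}),
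  \]
  and Theorem~\ref{thm:C} applies.

  (ii), (iii) Put $e_i=(-1)^i\binom mi/\binom{2m}{2i}$. From
  $\rho_j=K_j(m)/\kappa_j$ and \eqref{gen}, for indices in $[0,d]$,
  \[
    \rho_{2i}=e_i,\quad\rho_{2i-1}=0\quad\text{if }2m=d;\qquad
    \rho_{2i}=\rho_{2i-1}=e_i\quad\text{if }2m=d+1.
  \]
  The ratio $|e_{i+1}/e_i|=(2i+1)/(2m-2i-1)$ is strictly increasing in
  $i$. So for each $h\ge1$, the equation $e_i=e_{i+h}$ has at most one
  solution. For $\ell\ge1$ it follows that, in case (ii),
  $\gamma_d(\ell)$ tends to $1/2$ if $\ell$ is even and to $0$ if $\ell$
  is odd. In case (iii) it tends to $1/2$ if $\ell=1$ and to $0$
  otherwise. These are the coefficients of the stated laws; in (iii),
  $\varphi$ has the density $(1+\cos\varphi)/\pi$.

  The limit of $\nu^D_d$ comes from Corollary~\ref{cor:simple}(ii). If
  $0<r<1$, the limits differ by Theorem~\ref{thm:crit}(i). If
  $r\in\{0,1\}$, we are in case (i), and $\alpha\star\delta_r=\alpha$.
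\end{proof}

\section{Discussion}\label{sec:disc}

The examples of \cite{IKM26} show that a persistent spectral gap is
neither necessary nor sufficient for agreement on the hypercube. In fact
it always prevents agreement. By \eqref{rho2} and
Theorem~\ref{thm:crit}(i),
\[
  W_1(\nu^C_d,\nu^D_d)\ge\frac1{192}\cdot\frac{1-\rho_2}{1-w_0-w_d},
\]
and $1-\rho_2$ is at least the spectral gap. For distinct eigenvalues,
the models agree exactly when the ratio $(1-\rho_2)/(1-w_0-w_d)$ tends
to zero. This is compatible with the theorem of \cite{Ide23}. On a path
every step is short compared with the diameter, whereas on the hypercube
a persistent gap requires steps of length comparable to $d$.

Two questions remain. The set $\G$ is given as the closure of an
explicit family, and we do not have a description of it by inequalities
on the Chebyshev coefficients. Also, our treatment of the discrete-time
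model uses $S^2=I$, so it does not cover the coined walks of \cite{GM26}
on Hamming graphs over larger alphabets.

\begin{thebibliography}{99}

\bibitem{GM26}
R.~Griffiths and S.~Mano, Symmetric quantum walks on Hamming graphs and
their limit distributions, {\it SIGMA} (2026), Paper 063.
arXiv:2509.26243.

\bibitem{HIKST18}
C.-L.~Ho, Y.~Ide, N.~Konno, E.~Segawa and K.~Takumi, A spectral analysis
of discrete-time quantum walks related to the birth and death chains,
{\it J. Stat. Phys.} {\bf 171} (2018), 207--219.

\bibitem{Ide23}
Y.~Ide, Scaling limit of the time averaged distribution for continuous
time quantum walk and Szegedy's walk on the path,
{\it Yokohama Math. J.} {\bf 69} (2023). arXiv:2301.00283.

\bibitem{IKM26}
Y.~Ide, N.~Konno and S.~Mano, Scaling limits of time-averaged
distributions for symmetric quantum walks on hypercubes,
arXiv:2611.31635 (2026).

\bibitem{Kon08}
N.~Konno, Quantum walks, in {\it Quantum Potential Theory}, Lecture
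Notes in Math. {\bf 1954}, Springer, 2008, 309--452.

\bibitem{KL96}
I.~Krasikov and S.~Litsyn, On integral zeros of Krawtchouk polynomials,
{\it J. Combin. Theory Ser. A} {\bf 74} (1996), 71--99.

\bibitem{KS26}
K.~Kumar and M.~Sabri, Ergodicity in discrete-time quantum walks,
arXiv:2603.16837 (2026).

\bibitem{MS77}
F.~J.~MacWilliams and N.~J.~A.~Sloane, {\it The Theory of
Error-Correcting Codes}, North-Holland, 1977.

\bibitem{MPAD08}
F.~L.~Marquezino, R.~Portugal, G.~Abal and R.~Donangelo, Mixing times in
quantum walks on the hypercube, {\it Phys. Rev. A} {\bf 77} (2008),
042312.

\bibitem{MR02}
C.~Moore and A.~Russell, Quantum walks on the hypercube, in
{\it Proc. RANDOM 2002}, 164--178. arXiv:quant-ph/0104137.

\bibitem{Sor22}
J.~Sorci, Average mixing in quantum walks of reversible Markov chains,
arXiv:2211.02037 (2022).

\bibitem{Sze04}
M.~Szegedy, Quantum speed-up of Markov chain based algorithms, in
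{\it Proc. 45th IEEE FOCS}, 2004, 32--41.

\bibitem{Zyg59}
A.~Zygmund, {\it Trigonometric Series}, Vol.~I, 2nd ed., Cambridge
University Press, 1959.

\end{thebibliography}

\end{document}
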